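\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,mathtools,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vr}{\mathrm{r}}
\newcommand{\vs}{\mathrm{s}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\tac}{\mathrm{tac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\db}{\bar\partial}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Moment generating function of the tacnode process:\\ a short proof of the large gap asymptotics}
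\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tacnode process is the determinantal point process seen where two groups of non-intersecting paths touch. Xu recently found the large gap asymptotics of its $m$-point generating function, including the constant term, by combining a $4\times4$ steepest descent analysis with a Hamiltonian system of $8m+4$ equations. We give a short operator-theoretic proof that uses neither. A Schur complement splits the generating function into two Airy determinants. We evaluate these by a scalar Wiener--Hopf factorization and a trace norm comparison with Cauchy's determinant. The proof covers all values of the parameters, and it removes the logarithmic factors from the error terms for the derivatives, expectations, variances and covariances.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}
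When two groups of non-intersecting Brownian paths fill regions that touch at one point, the particles near that point are described by the \emph{tacnode process}. This is a determinantal point process whose kernel $K^{\tac}$ has two descriptions. One involves the resolvent of the Airy kernel and is due to Adler, Ferrari and van Moerbeke \cite{AFV}, Johansson \cite{Jo}, and Ferrari and Vet\H{o} \cite{FV}. The other involves a $4\times4$ Riemann--Hilbert (RH) problem and is due to Delvaux, Kuijlaars and Zhang \cite{DKZ}; see also \cite{DG}. Delvaux \cite{De} proved that they agree.

Let $N(x)$ be the number of particles in $(-x,x)$, and let $\R^{+,m}_<$ be the set of vectors $\vec x$ with $0<x_1<\dots<x_m$. For $\vec x\in\R^{+,m}_<$, $\vec u\in\R^m$ and $r>0$, we study
\begin{equation}\label{def:F}
F(r\vec x,\vec u):=\E\prod_{j=1}^m e^{u_jN(rx_j)}=\det\bigl(1+(e^{f}-1)K^{\tac}\bigr),\qquad f=\sum_{j=1}^m u_j\one_{(-rx_j,rx_j)},
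\end{equation}
where the determinant is taken on $L^2(-rx_m,rx_m)$.

\paragraph{Large gap asymptotics.}
If $f\le0$, then $F$ is a gap probability of a thinned process, which explains the name given to the limit $r\to+\infty$. Yao and Zhang \cite{YZ} found the asymptotics for $m=1$, and Xu \cite[Theorem 2.5]{Xu} for all $m$. Xu derives a Lax pair and a Hamiltonian system, analyses a $4\times4$ RH problem for both large and small $r$, and extracts the constant term from an action integral. The Airy analogue is due to Bothner and Buckingham \cite{BB} for $m=1$ and to Charlier and Claeys \cite{CC} for all $m$, also by steepest descent analysis.

We reprove Xu's asymptotic theorem without using any of these results. The Hamiltonian representation \cite[Theorem 2.4]{Xu}, which is the starting point of the original proof, is not needed and is not reproved.

\paragraph{Operator structure.}
The proof has three ingredients.
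\begin{enumerate}
\item $F$ is the determinant of a $2\times2$ block operator with Airy operators on the diagonal, divided by a constant. The determinant of the remaining factor in the Schur complement formula tends to that same constant. So $F$ is asymptotically a product of two Airy determinants.
\item If one counts holes instead of particles, an Airy determinant involves only the oscillatory region of the kernel. After the jumps of $f$ are smoothed, a scalar factorization turns it into explicit terms and the determinant of the identity plus a Hankel operator.
\item Up to a small error in trace norm, this Hankel operator splits into copies of one local model. The same model occurs in a Toeplitz determinant of Cauchy type, and this identifies the constant term.
\end{enumerate}
Besides textbook facts on trace ideals, analytic functions, and the Airy and Barnes functions, we quote three exact identities: Delvaux's formula for $K^{\tac}$, the Borodin--Okounkov--Geronimo--Case identity, and Cauchy's determinant.

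Several of the ideas have earlier sources. Bertola and Cafasso \cite{BC} wrote tacnode gap probabilities as ratios of determinants. Girotti \cite{Gi} used their formula and an RH analysis to obtain a product of two Airy determinants in other regimes, where the separation or the time tends to infinity. The device of regularizing a symbol, applying the Borodin--Okounkov identity and comparing with the pure Fisher--Hartwig determinant is taken from Basor and Widom \cite{BW2}; their paper is the closest to ours in method. Airy determinants with smooth symbols were treated in \cite{BW1}, and Wiener--Hopf plus Hankel determinants in \cite{BE,BEW}. The separation of singularities goes back to Basor \cite{Ba}. The passage to holes is a form of Jacobi's identity for complementary minors, used in a similar way in \cite{Bo}. Our trace norm bound for Hankel operators is the easy half of Peller's criterion \cite{Pe}.

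\paragraph{Notations.}
\begin{itemize}
\item We put $U:=u_1+\dots+u_m$ and $\mathcal G(u):=\log\bigl(G(1+\frac{u}{2\pi\ii})G(1-\frac{u}{2\pi\ii})\bigr)$, where $G$ is Barnes' function. Functions are identified with multiplication operators.
\item The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$, and $\Boh_1(\delta)$ is an operator of trace norm $\Boh(\delta)$. We use the following facts from \cite[Chapter 3]{Si}. If $XY$ and $YX$ are trace class, then $\tr XY=\tr YX$ and $\det(1+XY)=\det(1+YX)$. The map $X\mapsto\det(1+X)$ is Lipschitz on bounded subsets of the trace class. Hence, if $X-1$ is trace class and $\delta\le1$,
\begin{equation}\label{eq:pert}
\det\bigl(X+\Boh_1(\delta)\bigr)=\bigl(1+\Boh(\delta)\bigr)\det X\qquad\text{whenever }\|X^{-1}\|=\Boh(1).
\end{equation}
\item $W:L^2(\R^+)\to L^2(\R)$ is the isometry with kernel $\Ai(\xi+t)$. Thus $K:=WW^*$ is the orthogonal projection given by the Airy kernel. The operators $\one_{(-y,\infty)}W$ have smooth, rapidly decaying kernels and are trace class. By the expansions in \cite[\S9.7]{DLMF},
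\begin{equation}\label{eq:mean}
\tr \one_{(-y,\infty)}K=\tfrac13\bigl(2y^2\Ai^2+2y(\Ai')^2-\Ai\Ai'\bigr)(-y)=\tfrac{2}{3\pi}y^{3/2}+\Boh(y^{-3/2}),\quad y\to+\infty.
\end{equation}
\end{itemize}

\section{Statement of main results}
\subsection{Two characterizations of the tacnode kernel}\label{sec:kernel}
Fix $\vr_1,\vr_2>0$ and $\vs_1,\vs_2,\tau\in\R$. Let $\Gamma_0,\dots,\Gamma_5$ be the rays with arguments $0,\varphi,\pi-\varphi,\pi,\pi+\varphi,-\varphi$, where $0<\varphi<\pi/3$, all oriented from left to right. With $E_{jk}$ the $4\times4$ matrix units, put
\begin{align*}
J_0&=E_{13}-E_{31}+E_{22}+E_{44},& J_1&=I-E_{21}+E_{31}+E_{34},& J_2&=I-E_{12}+E_{42}+E_{43},\\
J_3&=E_{11}+E_{33}+E_{24}-E_{42},& J_4&=I+E_{12}+E_{42}-E_{43},& J_5&=I+E_{21}+E_{31}-E_{34}.
\end{align*}
There is a unique matrix function $M$, analytic off the rays and bounded near $0$, with $M_+=M_-J_k$ on $\Gamma_k$ and
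\[
M(z)=\bigl(I+\Boh(z^{-1})\bigr)\Lambda(z)\diag\bigl(e^{-\theta_1+\tau z},e^{-\theta_2-\tau z},e^{\theta_1+\tau z},e^{\theta_2-\tau z}\bigr),\qquad z\to\infty.
\]
Here $\theta_i=\frac23\vr_i((-1)^iz)^{3/2}+2\vs_i((-1)^iz)^{1/2}$ and
\[
\Lambda(z)=\tfrac1{\sqrt2}\diag\bigl((-z)^{-1/4},z^{-1/4},(-z)^{1/4},z^{1/4}\bigr)(I-\ii E_{13}-\ii E_{31}+\ii E_{24}+\ii E_{42}).
\]
If $\widehat M$ is the entire continuation of $M$ from the sector between $\Gamma_1$ and $\Gamma_2$, then
\[
K^{\tac}(x,y)=\frac{(0,0,1,1)\,\widehat M(y)^{-1}\widehat M(x)\,(1,1,0,0)^{\rm T}}{2\pi\ii(x-y)} .
\]

This definition serves only to fix the parameters as in \cite{Xu}. We work with the Airy description. Set
\[
c_0=(\vr_1^{-2}+\vr_2^{-2})^{1/3},\qquad \hat\tau=\frac{2\tau}{\vr_1^2+\vr_2^2},\qquad
d=\frac1{c_0}\Bigl(\frac{2\vs_1}{\vr_1}+\frac{2\vs_2}{\vr_2}-(\vr_1^2+\vr_2^2)\hat\tau^2\Bigr),
\]
and, for $i=1,2$, $x\in\R$ and $t>0$,
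\begin{equation}\label{def:phi}
\phi_i^\pm(x,t)=c_0^{1/2}\vr_i^{2/3}\,e^{\mp\vr_i^2\hat\tau w_i\pm\vr_i^4\hat\tau^3/3}\Ai(\vr_i^{2/3}w_i),\qquad w_i=(-1)^ix+c_0t+\frac{2\vs_i}{\vr_i}.
\end{equation}
Let $A$ be the operator on $L^2(\R^+)$ with kernel $\Ai(t+t'+d)$, and let $\Omega=\left(\begin{smallmatrix}1&A\\A&1\end{smallmatrix}\right)$. Then $\det\Omega=\det(1-A^2)$ is the Tracy--Widom distribution function at $d$, so it is positive and continuous in $d$. Delvaux's formula \cite[Proposition 2.3 and Theorem 2.4]{De} reads
\begin{equation}\label{eq:Delvaux}
K^{\tac}(x,y)=e^{(\tau-\vr_1^2\hat\tau)(x-y)}\bigl\langle\phi^+(x,\cdot),\Omega^{-1}\phi^-(y,\cdot)\bigr\rangle_{L^2(\R^+)\oplus L^2(\R^+)},\qquad \phi^\pm=(\phi_1^\pm,\phi_2^\pm).
\end{equation}
Appendix \ref{app} gives the change of notation and parameters.

\subsection{A factorization of the generating function $F$}
For $\vec y\in\R^{+,m}_<$, the generating function of the Airy process is
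\[
F_{\Ai}(\vec y,\vec u):=\det\Bigl(W^*\exp\Bigl(\sum_{j=1}^m u_j\one_{(-y_j,\infty)}\Bigr)W\Bigr).
\]
Both $F$ and $F_{\Ai}$ are entire in $\vec u$. Below, \emph{locally uniformly} means uniformly for $\vr_1,\vr_2$ in compact subsets of $(0,\infty)$, for $\vec x$ in compact subsets of $\R^{+,m}_<$, and for bounded $\vs_1,\vs_2,\tau,\vec u$.

\begin{proposition}\label{prop:factor}
Let $y^{(i)}_j=\vr_i^{2/3}(rx_j-2\vs_i/\vr_i)$. As $r\to+\infty$,
\[
F(r\vec x,\vec u)=F_{\Ai}(\vec y^{\,(1)},\vec u)\,F_{\Ai}(\vec y^{\,(2)},\vec u)\,\bigl(1+\Boh(r^{-1/2})\bigr)
\]
locally uniformly, where $\vec u$ may be complex with $\sum_j|\im u_j|\le1$.
\end{proposition}

\subsection{Large gap asymptotics and applications}
Define
\begin{gather*}
\mu(y)=\frac{2(\vr_1+\vr_2)}{3\pi}y^{3/2}-\frac{2(\vs_1+\vs_2)}{\pi}y^{1/2},\qquad
\sigma(y)^2=\frac{1}{2\pi^2}\log(64\vr_1\vr_2y^3),\\
\Sigma(x,y)=\frac1{\pi^2}\log\frac{\sqrt x+\sqrt y}{|\sqrt x-\sqrt y|}.
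\end{gather*}
The next formula is that of \cite[Theorem 1.1]{CC}, where the error is $\Boh(r^{-3/2}\log r)$. We prove it independently.

\begin{theorem}\label{thm:Airy}
As $r\to+\infty$, uniformly for $\vec y/r$ in compact subsets of $\R^{+,m}_<$ and for bounded $\vec u\in\R^m$,
\begin{equation}\label{eq:Airy}
\log F_{\Ai}(\vec y,\vec u)=\sum_{j=1}^m\Bigl(\frac{2u_j}{3\pi}y_j^{3/2}+\frac{u_j^2}{4\pi^2}\log(8y_j^{3/2})+\mathcal G(u_j)\Bigr)+\frac12\sum_{j<k}u_ju_k\Sigma(y_j,y_k)+\Boh(r^{-3/2}).
\end{equation}
\end{theorem}

The main result is \cite[Theorem 2.5]{Xu} with a slightly better error term: there, the bound in \eqref{eq:error} has an extra factor $(\log r)^{k_1+\dots+k_m}$.

\begin{theorem}\label{thm:main}
Let $\vr_1,\vr_2>0$, $\vs_1,\vs_2,\tau\in\R$, $\vec x\in\R^{+,m}_<$ and $\vec u\in\R^m$. Then
\begin{equation}\label{eq:main}
F(r\vec x,\vec u)=\exp\Bigl(\sum_{j=1}^m\Bigl(u_j\mu(rx_j)+\frac{u_j^2}{2}\sigma(rx_j)^2+2\mathcal G(u_j)\Bigr)+\sum_{j<k}u_ju_k\Sigma(x_j,x_k)+\Delta_F\Bigr),
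\end{equation}
where, for all fixed integers $k_1,\dots,k_m\ge0$, locally uniformly as $r\to+\infty$,
\begin{equation}\label{eq:error}
\partial_{u_1}^{k_1}\cdots\partial_{u_m}^{k_m}\Delta_F=\Boh(r^{-1/2}).
\end{equation}
\end{theorem}

\begin{corollary}
Let $\gamma_E$ be Euler's constant and $j\ne k$. As $r\to+\infty$,
\begin{gather*}
\E N(rx_j)=\mu(rx_j)+\Boh(r^{-1/2}),\qquad \operatorname{Var}N(rx_j)=\sigma(rx_j)^2+\frac{1+\gamma_E}{\pi^2}+\Boh(r^{-1/2}),\\
\operatorname{Cov}\bigl(N(rx_j),N(rx_k)\bigr)=\Sigma(x_j,x_k)+\Boh(r^{-1/2}).
\end{gather*}
\end{corollary}
\begin{proof}
Differentiate $\log F$ at $\vec u=\vec0$ and use $\mathcal G(u)=\frac{1+\gamma_E}{4\pi^2}u^2+\Boh(u^4)$.
\end{proof}

\paragraph{Outline of the paper.}
Section \ref{sec:Hankel} introduces the local model and computes its determinant. Section \ref{sec:Airy} reduces a smoothed Airy determinant to this model. The results stated above are proved in Section \ref{sec:proofs}. The proof of Proposition \ref{prop:factor} does not depend on Sections \ref{sec:Hankel} and \ref{sec:Airy}.

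\section{Hankel operators with a smoothed jump}\label{sec:Hankel}
\subsection{A rank one decomposition}
Write $z=x+\ii t$. Let $H^2\subset L^2(\R)$ be the Hardy space of the half-plane $t>0$, and let $\Pi$ be the orthogonal projection onto it. The reproducing kernels $k_z$ satisfy
\begin{equation}\label{eq:kz}
\|k_z\|^2=\frac1{4\pi t},\qquad |\langle k_z,k_{z'}\rangle|=\frac1{2\pi|\bar z-z'|}.
\end{equation}
For $\psi\in L^\infty(\R)$, define the Toeplitz and Hankel operators on $H^2$ by
\[
T(\psi)p=\Pi(\psi p),\qquad \langle H(\psi)p,q\rangle=\int_\R\psi(x)p(x)\overline{q(-x)}\dif x .
\]
Then $\|H(\psi)\|\le\|\psi\|_\infty$, and $H(\psi)=0$ for $\psi\in H^\infty$. Translating or dilating $\psi$ does not change the singular values of $H(\psi)$. If $h$ is real and smooth, with $h'=\Boh(x^{-2})$ and $\int h'=0$, the Fourier transform gives
\begin{equation}\label{eq:HS}
\|H(h)\|_2^2=\|(1-\Pi)h\Pi\|_2^2=\frac1{4\pi^2}\int_0^\infty|\widehat{h'}(k)|^2\frac{\dif k}{k}=-\frac1{4\pi^2}\iint h'(x)h'(y)\log|x-y|\dif x\dif y .
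\end{equation}

An \emph{extension} of $\psi$ is a bounded continuous function $\Psi$ on $\{t\ge0\}$ that is $C^1$ for $t>0$ and equals $\psi$ on $\R$. If $\iint|\db\Psi|\,t^{-1}\dif x\dif t<\infty$, then
\begin{equation}\label{eq:rankone}
H(\psi)=2\ii\iint_{t>0}\db\Psi(z)\,\langle\,\cdot\,,k_z\rangle\,k_{-\bar z}\dif x\dif t .
\end{equation}
Indeed, the rank one operator in the integrand has trace norm $1/(4\pi t)$, so the integral converges in trace norm. Tested against reproducing kernels $p$ and $q$, the identity is Stokes' formula for $\Psi(z)p(z)\overline{q(-\bar z)}$.

Given $\eps>0$, we extend a smooth function $q$ on $\R$ by $\tilde q(z):=q(x)+\ii te^{-t/\eps}q'(x)$. Since $2\db\tilde q=\bigl(1-(1-t/\eps)e^{-t/\eps}\bigr)q'+\ii te^{-t/\eps}q''$, we have
\begin{equation}\label{eq:ext}
\int_\R|\db\tilde q(x+\ii t)|\dif x\le C\min(1,t/\eps)\int_\R\bigl(|q'|+\eps|q''|\bigr)\dif x .
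\end{equation}

\subsection{The local model}
Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,-1]$ and $\eta(x)+\eta(-x)=1$. Put
\[
\kappa=\iint\eta'(x)\eta'(y)\log|x-y|\dif x\dif y,\qquad \ell(z)=1+\frac{\ii}{\pi}\int\eta'(y)\log(z-y)\dif y .
\]
The function $\ell$ is analytic for $t>0$, with $0\le\re\ell\le1$, and $\re\ell=\eta$ on $\R$. For $u\in\R$ and $n,\eps>0$, the local model is the Hankel operator $H(\psi_{u,n})$, where
\[
\psi_{u,n}(x)=e^{\ii nx-u\ell(x/\eps)}a_u(x),\qquad a_u(x)=e^{u\eta(x/\eps)}.
\]
The extension $e^{\ii nz-u\ell(z/\eps)}\tilde a_u(z)$ has $\db$-derivative $e^{\ii nz}\omega_u(z)$, where $\omega_u:=e^{-u\ell(z/\eps)}\db\tilde a_u$. By \eqref{eq:ext}, for bounded $u$,
\begin{equation}\label{eq:omega}
\omega_u(z)=0\ \text{ for }|x|>\eps,\qquad \int_\R|\omega_u(x+\ii t)|\dif x\le C\min(1,t/\eps).
\end{equation}
In particular $H(\psi_{u,n})$ is trace class. Subtracting the constant $\min(1,e^u)$ from $a_u$ changes the symbol by an element of $H^\infty$. As $|e^{-u\ell(x/\eps)}|=1/a_u(x)$, this shows that
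\begin{equation}\label{eq:norm}
\|H(\psi_{u,n})\|\le1-e^{-|u|}.
\end{equation}
By dilation invariance, the positive number
\[
\mathcal D(u,n\eps):=\det\bigl(1-H(\psi_{u,n})H(\psi_{u,n})^*\bigr)
\]
depends only on $u$ and $n\eps$. The next lemma will be applied to a Toeplitz determinant and to the Airy determinant.

\begin{lemma}\label{lem:local}
Let $n\to+\infty$, $n_j\asymp n$ and $0<\eps\le1/n$. Let $u_j\in\R$ be bounded, and let $\zeta_1,\dots,\zeta_m\in\R$ have mutual distances bounded below. Suppose that $\psi$ has an extension $\Psi$ with the following properties for every sufficiently small fixed $\delta>0$, where $\mathcal B=\{|x|\le\eps,\ 0<t\le\delta\}$.
\begin{itemize}
\item[\rm(a)] For $z\in\mathcal B$ we have $\db\Psi(\zeta_j+z)=c_je^{\ii n_jz+\nu_j(z)}\omega_{u_j}(z)$, where $c_j$ is a constant of modulus one and $|\nu_j(z)|\le C(|z|+n|z|^2)$ with $C$ independent of $\delta$.
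\item[\rm(b)] The integral of $|\db\Psi|/t$ outside the boxes $\zeta_j+\mathcal B$ is $\Boh(1/n)$.
\end{itemize}
Then, uniformly in $\eps$,
\[
H(\psi)=\sum_{j=1}^mQ_j+\Boh_1(1/n),\qquad Q_j:=c_jH\bigl(\psi_{u_j,n_j}(\cdot-\zeta_j)\bigr).
\]
\end{lemma}
\begin{proof}
Compare the representations \eqref{eq:rankone} of the two sides. The region outside the boxes contributes $\Boh_1(1/n)$, by (b) and \eqref{eq:omega}. In $\mathcal B$ we have $n|z|^2\le1+\delta nt$, so $|\nu_j|\le C'+n_jt/2$ if $\delta$ is small. Hence
\[
|e^{\ii n_jz}(e^{\nu_j}-1)|\le|\nu_j|e^{|\nu_j|-n_jt}\le C''(\eps+t)(1+nt)e^{-n_jt/2}.
\]
Now use \eqref{eq:omega} and the inequality $(\eps+t)\min(1,t/\eps)\le2t$. The contribution of the $j$-th box to the trace norm is at most a constant times $\int_0^\infty(1+nt)e^{-n_jt/2}\dif t=\Boh(1/n)$.
\end{proof}

\subsection{The determinant of the local model}
Let $D_n(a)=\det(a_{k-l})_{k,l=0}^{n-1}$, where subscripts denote Fourier coefficients on the circle $w=e^{\ii\vartheta}$. We recall two identities. Let $h$ be real and smooth with $h_0=0$, and put $h_+=\sum_{k\ge1}h_kw^k$. The identity of Geronimo--Case and Borodin--Okounkov \cite{GC,BO} (see \cite[Section 2]{Bo} for a proof in a few lines) states that
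\begin{equation}\label{eq:BO}
D_n(e^{-h})=\exp\Bigl(\sum_{k\ge1}k|h_k|^2\Bigr)\det(1-\mathsf H\mathsf H^*),\qquad \mathsf H=(\psi_{-k-l-1})_{k,l\ge0},\quad \psi=w^ne^{h-2h_+}.
\end{equation}
Next, the function $e^{\ii\beta(\vartheta-\pi)}$, $0<\vartheta<2\pi$, has Fourier coefficients $\frac{\sin\pi\beta}{\pi(\beta-k)}$. Cauchy's determinant and \cite[\S5.17]{DLMF} give
\begin{equation}\label{eq:Cauchy}
D_n\bigl(e^{\ii\beta(\vartheta-\pi)}\bigr)=\prod_{k=1}^n\frac{\Gamma(k)^2}{\Gamma(k+\beta)\Gamma(k-\beta)}\sim G(1+\beta)G(1-\beta)\,n^{-\beta^2},\qquad n\to\infty .
\end{equation}

\begin{lemma}\label{lem:const}
For $u\in\R$, the function $\mathcal E(s):=\log\mathcal D(u,s)-\frac{u^2}{4\pi^2}(\log s+\kappa)$ tends to $\mathcal G(u)$ as $s\to0^+$.
\end{lemma}
\begin{proof}
Identify the line with the circle by $w=b(x)$, where $b(z)=\frac{1+\ii z}{1-\ii z}=e^{2\ii\arctan z}$. In the orthonormal basis $\pi^{-1/2}b^k/(1-\ii z)$, $k\ge0$, of $H^2$, any operator $H(\psi)$ has the matrix $(\psi_{-k-l-1})$. We apply \eqref{eq:BO}, with $n$ large and $\eps\le1/n$, to
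\[
h(x)=u\Bigl(\eta(x/\eps)-\frac12-\frac1\pi\arctan x\Bigr),
\]
which is odd and smooth on the circle. The density $\frac1{\pi(1+y^2)}$ integrates $\log|x-y|$ to $\log|x+\ii|$, and $\log|y+\ii|$ to $\log2$. So \eqref{eq:HS} gives
\begin{equation}\label{eq:SzT}
\sum_{k\ge1}k|h_k|^2=\|H(h)\|_2^2=-\frac{u^2}{4\pi^2}\bigl(\log(2\eps)+\kappa\bigr)+o(1),\qquad\eps\to0 .
\end{equation}

Up to an imaginary constant, $2h_+(z)=u\bigl(\ell(z/\eps)-\frac12-\frac\ii\pi\log(1-\ii z)\bigr)$, because this function is bounded and analytic with real part $h$ on $\R$. Thus, up to a factor of modulus one,
\[
\psi(x)=b(x)^ne^{-u\ell(x/\eps)}(1+x^2)^{\ii u/2\pi}a_u(x).
\]
The function $(1+z^2)^{\ii u/2\pi}\tilde a_u(z)$ is defined outside the half-strip $\{|x|\le\eps,\ t\ge1\}$. Away from $\ii$ it continues analytically across this half-strip, since the values $1$ and $e^u$ of $\tilde a_u$ on the two sides compensate the jump of the power. Multiply the continued function by $b(z)^ne^{-u\ell(z/\eps)}$ and by a smooth cutoff equal to $0$ for $|z-\ii|\le\frac14$ and to $1$ for $|z-\ii|\ge\frac12$. This gives an extension $\Psi$ of $\psi$.

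Condition (a) of Lemma \ref{lem:local} holds with $m=1$, $\zeta_1=0$ and $n_1=2n$. Outside the box, $\db\Psi$ is supported in a fixed compact set on which $|b|<1$, so (b) holds too. By that lemma, \eqref{eq:norm} and \eqref{eq:pert}, we get $\log\det(1-\mathsf H\mathsf H^*)=\log\mathcal D(u,2n\eps)+\Boh(1/n)$. Together with \eqref{eq:BO} and \eqref{eq:SzT}, this gives
\[
\log D_n(e^{-h})-\frac{u^2}{4\pi^2}\log n=\mathcal E(2n\eps)+\Boh(1/n)+o(1),\qquad\eps\to0 .
\]
As $\eps\to0$, $e^{-h}$ converges boundedly to $e^{\ii\beta(\vartheta-\pi)}$ with $\beta=\frac u{2\pi\ii}$. So both $\limsup_{s\to0}\mathcal E(s)$ and $\liminf_{s\to0}\mathcal E(s)$ equal $\log\bigl(n^{\beta^2}D_n(e^{\ii\beta(\vartheta-\pi)})\bigr)+\Boh(1/n)$. Let $n\to\infty$ and use \eqref{eq:Cauchy}.
\end{proof}

\section{Asymptotic analysis of the Airy determinant as $r\to+\infty$}\label{sec:Airy}
Let $\vec y$ and $\vec u$ be as in Theorem \ref{thm:Airy}, and put
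\[
\rho=r^{3/2},\qquad \zeta_j=\sqrt{y_j/r},\qquad S=(\zeta_1/2,\infty),\qquad \theta(\zeta)=\tfrac23\rho\zeta^3-\tfrac\pi4 .
\]
We identify $L^2(S)$ with the subspace $L^2(-\infty,-y_1/4)$ of $L^2(\R,\dif\xi)$ by the unitary change of variable $\xi=-r\zeta^2$. For $0<\eps\le1/\rho$, let
\[
h(\zeta)=\sum_{j=1}^mu_j\,\eta\Bigl(\frac{|\zeta|-\zeta_j}{\eps}\Bigr),\qquad\zeta\in\R .
\]
We also regard $h$ as a function of $\xi$, equal to $0$ for $\xi\ge-y_1/4$. Then $f_\eps:=U-h$ is a smoothing of $\sum_ju_j\one_{(-y_j,\infty)}$. \emph{All $\Boh$ and $\Boh_1$ estimates in this section are uniform in $\eps$}, as well as in $\vec y$ and $\vec u$.

\subsection{The kernel in the oscillatory region}
Let $P=1-K$, and let $P_S$ be its compression to $L^2(S)$. Define $V:H^2\to L^2(S)$ by
\[
(Vp)(\zeta)=e^{\ii\theta(\zeta)}p(\zeta)+e^{-\ii\theta(\zeta)}p(-\zeta).
\]

\begin{lemma}\label{lem:WKB}
We have $P_S=VV^*+\Boh_1(1/\rho)$.
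\end{lemma}
\begin{proof}
Define a matrix $R(\zeta)$ by
\[
R(\zeta)\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
=\sqrt\pi\begin{pmatrix}(r\zeta^2)^{1/4}&0\\0&(r\zeta^2)^{-1/4}\end{pmatrix}\begin{pmatrix}\Ai&\Bi\\ \Ai'&\Bi'\end{pmatrix}(-r\zeta^2).
\]
The Wronskian gives $\det R=1$. The standard asymptotics of $\Ai\pm\ii\Bi$ and their derivatives \cite[\S\S9.2, 9.7]{DLMF} give $R(\zeta)=I+\Boh(\rho^{-1}\zeta^{-3})$ for $|\arg\zeta|\le\pi/6$, $|\zeta|\ge\zeta_1/4$.

Put $\mathbf e=(\cos\theta,\sin\theta)^{\rm T}$ and $v=R\mathbf e$. The Airy kernel is $\bigl(\Ai(\xi)\Ai'(\xi')-\Ai'(\xi)\Ai(\xi')\bigr)/(\xi-\xi')$. After the change of variable and partial fractions, $1-P_S$ therefore has the kernel
\[
\frac{v_1(\zeta)v_2(\zeta')-v_2(\zeta)v_1(\zeta')}{\pi(\zeta'-\zeta)}+\frac{v_1(\zeta)v_2(\zeta')+v_2(\zeta)v_1(\zeta')}{\pi(\zeta'+\zeta)} .
\]
Since $\Pi-\frac12$ has the principal value kernel $\frac1{2\pi\ii(\zeta'-\zeta)}$, the kernel of $1-VV^*$ is the same expression with $\mathbf e$ in place of $v$.

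As $\det R=1$, the first terms of the two kernels differ by
\[
\frac1\pi\det\Bigl(\mathbf e(\zeta),\,R(\zeta)^{-1}\frac{R(\zeta')-R(\zeta)}{\zeta'-\zeta}\mathbf e(\zeta')\Bigr),\qquad\text{where}\quad
\frac{R(\zeta')-R(\zeta)}{\zeta'-\zeta}=\frac1{2\pi\ii}\int\frac{(R(z)-I)\dif z}{(z-\zeta)(z-\zeta')}
\]
and the integral is over the boundary of the sector $|\arg(z-\zeta_1/4)|<\pi/6$. On this contour $\|(z-\cdot)^{-1}\|^2_{L^2(S)}=\Boh(1/|z|)$. So the difference is a sum of integrals of rank one operators, with trace norm $\Boh\bigl(\rho^{-1}\int|z|^{-4}|\dif z|\bigr)=\Boh(1/\rho)$.

The second terms differ by four kernels $\alpha(\zeta)\beta(\zeta')/(\zeta+\zeta')$ in which one of $\alpha,\beta$ is bounded and the other has $L^2(S)$ norm $\Boh(1/\rho)$. Writing $1/(\zeta+\zeta')=\int_0^\infty e^{-t\zeta}e^{-t\zeta'}\dif t$ bounds their trace norms by $C\rho^{-1}\int_0^\infty t^{-1/2}e^{-t\zeta_1/2}\dif t$.
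\end{proof}

Let $\Theta=e^{2\ii\theta}\one_{\R^+}$. If $q$ is real, even, bounded and zero on $[-\zeta_1/2,\zeta_1/2]$, the definition of $V$ gives
\begin{equation}\label{eq:TH}
V^*qV=T(q)+H(\Theta q)+H(\Theta q)^* .
\end{equation}
Let $\chi(t)$ be a smooth cutoff equal to $1$ for $t\le\zeta_1/4$ and to $0$ for $t\ge\zeta_1/2$. If $q$ is also smooth and constant near infinity, then $\Theta q$ has the extension
\begin{equation}\label{eq:extA}
\one_{x>0}\,\chi(t)e^{2\ii\theta(z)}\tilde q(z),\qquad\text{and on its support}\quad|e^{2\ii\theta(z)}|=e^{-\frac43\rho t(3x^2-t^2)}\le e^{-2\rho x^2t}.
\end{equation}
By \eqref{eq:rankone} and \eqref{eq:ext}, $H(\Theta q)$ is then trace class, and $s\mapsto H(\Theta(e^{sh}-1))$ is $C^1$ in trace norm. Also $|\langle k_{-\bar z},k_z\rangle|=1/(4\pi|z|)$ is bounded on the support of \eqref{eq:extA}, so
\begin{equation}\label{eq:trH}
\tr H(\Theta h)=\Boh(1/\rho).
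\end{equation}

\subsection{Wiener--Hopf factorization}
The function
\begin{equation}\label{def:hplus}
h_+(z)=\frac U2+\frac1{2\pi\ii}\int_\R\frac{h(y)-U}{y-z}\dif y=\frac U2+\frac{\ii}{2\pi}\int_\R h'(y)\log(z-y)\dif y
\end{equation}
lies in $H^\infty$, and $2\re h_+$ is the Poisson extension of $h$. In particular $e^{\pm h_+}$ is uniformly bounded. Since $h$ is even, $\overline{h_+(-\bar z)}=h_+(z)$.

\begin{proposition}\label{prop:WH}
With $Z:=H\bigl(\Theta(e^h-1)e^{-2h_+}\bigr)$, we have
\[
\log\det(W^*e^{f_\eps}W)=\tr f_\eps K+\tfrac12\|H(h)\|_2^2+\log\det(1+Z+Z^*)+\Boh(1/\rho).
\]
\end{proposition}
\begin{proof}
For $0\le s\le1$, let $K_s=Ke^{sf_\eps}K$ on the range of $K$, let $P_s=Pe^{sh}P$ on the range of $P$, and let $g=e^{sh}-1$. Both $K_s$ and $P_s$ are bounded below by a positive constant. We compute the derivative of $\log\det K_s$, which vanishes at $s=0$ and is the desired quantity at $s=1$.

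\emph{Step 1: passage to holes.} We have
\[
\partial_s\log\det K_s=\tr K_s^{-1}Ke^{sf_\eps}f_\eps K=\tr f_\eps K+\tr K_s^{-1}Ke^{sf_\eps}Pf_\eps K .
\]
Inserting $K+P$ in the middle of $Ke^{sf_\eps}e^{sh}P=0$ gives $K_s^{-1}Ke^{sf_\eps}P=-KgPP_s^{-1}$. Moreover $Pf_\eps K=-PhK$. The operator $1+gP$ has the uniformly bounded inverse $1-gP_s^{-1}P$, and $P_s^{-1}P=P(1+gP)^{-1}$. Finally, $KgP$ is trace class, because $g$ differs from a constant only on a half-line $(-y,\infty)$. Hence the last trace equals $\tr(1+gP)^{-1}hKgP$. Since $g$ and $h$ vanish off $S$, we obtain
\[
\partial_s\log\det K_s=\tr f_\eps K+\tr\Xi(P_S),\qquad \Xi(P_S):=(1+gP_S)^{-1}h(1-P_S)gP_S .
\]
By Lemma \ref{lem:WKB}, $1+gVV^*$ also has a uniformly bounded inverse for large $r$, and $\Xi(P_S)=\Xi(VV^*)+\Boh_1(1/\rho)$.

\emph{Step 2: factorization.} The operator $X=1+V^*gV$ is invertible because $1+gVV^*$ is. Let $T_+$ be multiplication by $h_+$ on $H^2$, and let $L=e^{sT_+}$. Then $T(h)=T_++T_+^*$ and $T(e^{sh})=L^*L$. The symmetry of $h_+$ gives $L^*H(\psi)L=H(\psi e^{2sh_+})$. So \eqref{eq:TH} yields
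\[
X=L^*YL,\qquad Y=1+H(\Theta ge^{-2sh_+})+H(\Theta ge^{-2sh_+})^* .
\]
Here $Y$ is self-adjoint and invertible, $Y-1$ is $C^1$ in trace norm, and $Y=1$ at $s=0$. In particular $\det Y>0$. By \eqref{eq:TH} and \eqref{eq:trH}, $V^*hV=T_++T_+^*+E$ with $\tr E=\Boh(1/\rho)$. With a dot for $\partial_s$, we find
\begin{equation}\label{eq:comm}
V^*h(1-VV^*)gV=\dot X-V^*hV\,X=[L^*,T_+]YL+L^*[Y,T_+]L+L^*\dot YL-EX .
\end{equation}
The commutator $[T_+^*,T_+]=\Pi h(1-\Pi)h\Pi$ is nonnegative with trace $\|H(h)\|_2^2$, and
\[
[L^*,T_+]=\int_0^se^{(s-v)T_+^*}[T_+^*,T_+]e^{vT_+^*}\dif v .
\]
Thus all four terms on the right of \eqref{eq:comm} are trace class. Now move the last factor $V^*$ of $\Xi(VV^*)$ to the front and use $V^*(1+gVV^*)^{-1}=X^{-1}V^*$. This gives
\[
\tr\Xi(VV^*)=\tr X^{-1}V^*h(1-VV^*)gV=s\|H(h)\|_2^2+\tr Y^{-1}[Y-1,T_+]+\partial_s\log\det Y-\tr E .
\]
The second term vanishes, since $Y-1$ is trace class and commutes with $Y^{-1}$. Integration over $0\le s\le1$ finishes the proof.
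\end{proof}

\subsection{Localization at the jumps}
\begin{proposition}\label{prop:loc}
We have $\log\det(1+Z+Z^*)=\sum_{j=1}^m\log\mathcal D(u_j,4\rho\zeta_j^2\eps)+\Boh(1/\rho)$.
\end{proposition}
\begin{proof}
Let $\Psi$ be $e^{-2h_+}$ times the extension \eqref{eq:extA} with $q=e^h-1$. It satisfies condition (b) of Lemma \ref{lem:local} with $n=\rho$, the integral being exponentially small. Put $U_j=u_1+\dots+u_{j-1}$. Then $e^{h(\zeta_j+x)}=e^{U_j}a_{u_j}(x)$ for $|x|\le\eps$, so for $z\in\mathcal B$,
\[
\db\Psi(\zeta_j+z)=e^{2\ii\theta(\zeta_j+z)-\lambda_j(z)}\omega_{u_j}(z),\qquad \lambda_j(z):=2h_+(\zeta_j+z)-U_j-u_j\ell(z/\eps).
\]
We have $\re\lambda_j(0)=0$. The term $u_j\ell(z/\eps)$ cancels, up to a constant, the contribution of $|y-\zeta_j|\le\eps$ to the last integral in \eqref{def:hplus}, so $\lambda_j'=\Boh(1)$ in $\mathcal B$. Hence (a) holds with $n_j=2\theta'(\zeta_j)=4\rho\zeta_j^2$, and
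\[
Z=Q+\Boh_1(1/\rho),\qquad Q=Q_1+\dots+Q_m .
\]

In the representation \eqref{eq:rankone} of $Q_j$, the point $z$ has real part within $\eps$ of $\zeta_j$, and $-\bar z$ has real part within $\eps$ of $-\zeta_j$. The points $\pm\zeta_1,\dots,\pm\zeta_m$ are separated. So the inner products \eqref{eq:kz} that occur in $\tr Q_j$ and in $Q_jQ_k$ are bounded, and so are those in $Q_jQ_k^*$ and $Q_j^*Q_k$ for $j\ne k$. By \eqref{eq:omega}, for some $c>0$ the traces are $\Boh\bigl(\int_0^\infty e^{-c\rho t}\dif t\bigr)$ and the trace norms of the products are $\Boh\bigl((\int_0^\infty e^{-c\rho t}t^{-1/2}\dif t)^2\bigr)$. That is,
\[
\tr Q=\Boh(1/\rho),\qquad Q^2=\Boh_1(1/\rho),\qquad Q_jQ_k^*,\ Q_j^*Q_k=\Boh_1(1/\rho)\quad(j\ne k).
\]
Since $\|Q_j\|\le1$, we get, modulo $\Boh_1(1/\rho)$,
\[
e^{-Q}(1+Z+Z^*)e^{-Q^*}\equiv(1-Q)(1+Q+Q^*)(1-Q^*)\equiv1-QQ^*\equiv\prod_{j=1}^m(1-Q_jQ_j^*).
\]
The last product has determinant $\prod_j\mathcal D(u_j,n_j\eps)$, and its inverse is uniformly bounded by \eqref{eq:norm}. The claim follows from \eqref{eq:pert} and $\det e^{-Q}=e^{-\tr Q}$.
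\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of Proposition \ref{prop:factor}}
\paragraph{A block determinant.}
Let $f$ be as in \eqref{def:F}. The exponential prefactor in \eqref{eq:Delvaux} does not affect the determinant. Using $\det(1+XY)=\det(1+YX)$, we get
\begin{equation}\label{eq:ratio}
F(r\vec x,\vec u)=\frac{\det(\Omega+B)}{\det\Omega},\qquad B_{ik}(t,t')=\int_\R(e^{f(x)}-1)\phi_i^-(x,t)\phi_k^+(x,t')\dif x .
\end{equation}
Recall that $\int e^{pw}\Ai(w)\dif w=e^{p^3/3}$ for $\re p>0$. For large $\re p$, the same transform of $\phi_i^\pm$ in the variable $w_i$ is therefore $c_0^{1/2}\exp\bigl(p^3/(3\vr_i^2)\mp\hat\tau p^2+\vr_i^2\hat\tau^2p\bigr)$. The convolution theorem gives
\begin{equation}\label{eq:Gram}
\int_\R\phi_i^-(x,t)\phi_k^+(x,t')\dif x=\Ai(t+t'+d),\qquad i\ne k .
\end{equation}

Write $\phi_i^\pm(x,t)=e^{\mp\tau_ix\mp\alpha_i(t)}W_i(x,t)$, with $\tau_i$ constant, $\alpha_i$ affine and $W_i(x,t)=c_0^{1/2}\vr_i^{2/3}\Ai(\vr_i^{2/3}w_i)$. The operator $W_i$ is an isometry: it is $W$ after a dilation of $t$ and the change of variable $\xi=\vr_i^{2/3}((-1)^ix+2\vs_i/\vr_i)$.

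Multiply the $(i,k)$ kernels of $\Omega$ and $B$ by $e^{-\alpha_i(t)+\alpha_k(t')}$. The kernels of $\Omega-1$ and $B$ are smooth and decay, with their derivatives, faster than any exponential. So they remain trace class, and the Fredholm series in \eqref{eq:ratio} are unchanged. The off-diagonal blocks of $\Omega$ become operators $A_{12}$ and $A_{21}$, independent of $r$, with $\det(1-A_{21}A_{12})=\det\Omega$. The diagonal blocks of $\Omega+B$ become $D_i=W_i^*e^fW_i$. By \eqref{eq:Gram}, its off-diagonal blocks become
\[
e^UA_{ik}(t,t')+\int_{|x|\ge rx_1}(e^{f(x)}-e^U)e^{(\tau_i-\tau_k)x}W_i(x,t)W_k(x,t')\dif x .
\]
On each half-line, one of the norms $\|W_1(x,\cdot)\|$, $\|W_2(x,\cdot)\|$ is $\Boh(e^{-c|x|^{3/2}})$ and the other is $\Boh(|x|^{1/4})$. So the integral is $\Boh_1(e^{-r})$.

Since $|\im f|\le1$, $\re e^f$ is bounded below by a positive constant, and hence $\|D_i^{-1}\|=\Boh(1)$. Write $e^UD_i^{-1}=1+C_i$. The Schur complement formula gives
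\begin{equation}\label{eq:Schur}
F(r\vec x,\vec u)=\frac{\det D_1\det D_2}{\det\Omega}\,\det\bigl(1-(1+C_1)A_{12}(1+C_2)A_{21}+\Boh_1(e^{-r})\bigr).
\end{equation}

\paragraph{The Schur complement.}
Let $\one_r$ be the indicator of $\{|x|\ge rx_1\}$. We have $e^{-U}D_i=1+O_i$ with $O_i=W_i^*\one_r(e^{f-U}-1)\one_rW_i$. Therefore
\begin{equation}\label{eq:Ci}
C_i=-O_i+O_i(1+O_i)^{-1}O_i=W_i^*\one_r\,C_i'\,\one_rW_i\qquad\text{with }\|C_i'\|=\Boh(1).
\end{equation}
Let $A'$ be any of $A_{12}$, $A_{21}$ and their adjoints. Its kernel and the $t$-derivative of its kernel are $\Boh(e^{-t-t'})$. The primitive $\int_{-\infty}^\xi\Ai$ is bounded, and it is $\Boh(|\xi|^{-3/4})$ as $\xi\to-\infty$. One integration by parts in $t$ thus gives
\[
\int_0^\infty W_i(x,t)A'(t,t')\dif t=\Boh\bigl(|x|^{-3/4}e^{-t'}\bigr)
\]
as $(-1)^ix\to-\infty$. In the other direction the same bound follows from the decay of $\Ai$. Hence $\|\one_rW_iA'\|_2^2=\Boh(r^{-1/2})$. By \eqref{eq:Ci}, both $A_{12}C_2A_{21}$ and $A_{21}C_1A_{12}$ are $\Boh_1(r^{-1/2})$. Up to $\Boh(r^{-1/2})$, the last determinant in \eqref{eq:Schur} is therefore
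\[
\det\bigl(1-(1+C_1)A_{12}A_{21}\bigr)=\det\bigl(1-A_{21}(1+C_1)A_{12}\bigr)=\det\Omega+\Boh(r^{-1/2}).
\]

Finally, in the variable $\xi$ the interval $(-rx_j,rx_j)$ has left endpoint $-y_j^{(i)}$ and a positive right endpoint of order $r$. Moving the right endpoints to $+\infty$ changes $D_i$ by $\Boh_1(e^{-r})$. By \eqref{eq:pert}, $\det D_i=F_{\Ai}(\vec y^{\,(i)},\vec u)(1+\Boh(e^{-r}))$. All the estimates are locally uniform. \qed

\subsection{Proof of Theorem \ref{thm:Airy}}
By Propositions \ref{prop:WH} and \ref{prop:loc}, uniformly for $0<\eps\le1/\rho$,
\[
\log\det(W^*e^{f_\eps}W)=\tr f_\eps K+\tfrac12\|H(h)\|_2^2+\sum_{j=1}^m\log\mathcal D(u_j,4\rho\zeta_j^2\eps)+\Boh(1/\rho).
\]
Let $\eps\to0$ with everything else fixed. By dominated convergence $W^*(e^{f_\eps}-1)W$ converges in trace norm, so the left side tends to $\log F_{\Ai}(\vec y,\vec u)$. Likewise $\tr f_\eps K$ tends to $\sum_ju_j\tr\one_{(-y_j,\infty)}K$, which is given by \eqref{eq:mean}. The function $h'$ consists of bumps of mass $\pm u_j$ at the points $\pm\zeta_j$. So \eqref{eq:HS} and Lemma \ref{lem:const} give
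\begin{align*}
\tfrac12\|H(h)\|_2^2&=\sum_{j=1}^m\frac{u_j^2}{4\pi^2}\Bigl(\log\frac{2\zeta_j}{\eps}-\kappa\Bigr)+\sum_{j<k}\frac{u_ju_k}{2\pi^2}\log\frac{\zeta_k+\zeta_j}{\zeta_k-\zeta_j}+o(1),\\
\log\mathcal D(u_j,4\rho\zeta_j^2\eps)&=\frac{u_j^2}{4\pi^2}\bigl(\log(4\rho\zeta_j^2\eps)+\kappa\bigr)+\mathcal G(u_j)+o(1).
\end{align*}
The terms with $\log\eps$ and $\kappa$ cancel. Since $\rho\zeta_j^3=y_j^{3/2}$, we obtain \eqref{eq:Airy}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Delta(\vec u)$ be the error term in \eqref{eq:Airy}. We first bound it for complex $\vec u$. If $\vec u$ is bounded and $\sum_j|\im u_j|\le1$, the operator in the definition of $F_{\Ai}$ has real part bounded below by a positive constant. So $\log F_{\Ai}$ is analytic there, and
\[
|\partial_{u_j}\log F_{\Ai}|\le C\,\|\one_{(-y_j,\infty)}W\|_2^2=\Boh(r^{3/2})
\]
by \eqref{eq:mean}. Thus $\Delta=\Boh(r^{3/2})$ on this set, while $\Delta=\Boh(r^{-3/2})$ at its real points by Theorem \ref{thm:Airy}.

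For real $\vec u$ and a real unit vector $\vec v$, apply the two-constants theorem to $z\mapsto\Delta(\vec u+z\vec v)$ in the half-disc $\{|z|<1/m,\ \im z>0\}$. There is $\delta=\delta(m)>0$ such that the diameter has harmonic measure at least $2/3$ from every point of $(0,\ii\delta]$. Hence, for bounded $\vec u$ with $|\im\vec u|\le\delta$,
\[
\Delta(\vec u)=\Boh\bigl((r^{-3/2})^{2/3}(r^{3/2})^{1/3}\bigr)=\Boh(r^{-1/2}).
\]

Now insert \eqref{eq:Airy} into Proposition \ref{prop:factor}. For large $r$ the vectors $\vec y^{\,(i)}/r$ stay in a compact subset of $\R^{+,m}_<$, and
\begin{gather*}
\sum_{i=1}^2\frac{2}{3\pi}\bigl(y_j^{(i)}\bigr)^{3/2}=\mu(rx_j)+\Boh(r^{-1/2}),\qquad
\sum_{i=1}^2\frac1{4\pi^2}\log\Bigl(8\bigl(y_j^{(i)}\bigr)^{3/2}\Bigr)=\frac{\sigma(rx_j)^2}{2}+\Boh(r^{-1}),\\
\Sigma\bigl(y_j^{(i)},y_k^{(i)}\bigr)=\Sigma(x_j,x_k)+\Boh(r^{-1}).
\end{gather*}
This proves \eqref{eq:main} with an error $\Delta_F$ that is analytic and locally uniformly $\Boh(r^{-1/2})$ for $|\im\vec u|<\delta$. Cauchy's estimates give \eqref{eq:error}. \qed

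\appendix
\section{The parameters in Delvaux's formula}\label{app}
The RH problem in \cite{De} has the linear terms $\vr_1^2\hat\tau z$ and $-\vr_2^2\hat\tau z$ in place of $\tau z$ and $-\tau z$, where our $\hat\tau$ is called $\tau$. Multiplying its solution by $e^{(\tau-\vr_1^2\hat\tau)z}$ gives the normalization of Section \ref{sec:kernel}. This accounts for the prefactor in \eqref{eq:Delvaux}.

Theorem 2.4 of \cite{De} is stated for $\vr_2=1$ and $\vs_1=\vr_1^3\vs_2$. In the notation used there, $\lambda=\vr_1^4$, $C=c_0$, $\sigma=d$, $C^{1/2}\lambda^{1/6}\tilde b_{\pm\hat\tau,x}=\phi_1^\pm(x,\cdot)$ and $C^{1/2}b_{\pm\hat\tau,x}=\phi_2^\pm(x,\cdot)$. The theorem says that the RH kernel equals
\[
\langle\phi_1^+,\phi_1^-\rangle+\bigl\langle\phi_2^+-A\phi_1^+,(1-A^2)^{-1}(\phi_2^--A\phi_1^-)\bigr\rangle,
\]
with $\phi^+$ evaluated at $x$ and $\phi^-$ at $y$. By block inversion this is $\langle\phi^+,\Omega^{-1}\phi^-\rangle$. So \eqref{eq:Delvaux} holds for these parameters.

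For general parameters, let $a>0$ and $b\in\R$, and mark with a prime the objects belonging to
\[
\vr_i'=a^{3/2}\vr_i,\qquad \vs_i'=a^{1/2}\bigl(\vs_i+(-1)^i\vr_ib/2\bigr),\qquad \tau'=a\tau .
\]
At infinity, $\theta_i(az+b)-\theta_i'(z)$ is an odd power series in $((-1)^iz)^{-1/2}$. The corresponding diagonal exponential factor, conjugated by $\Lambda(z)$, is therefore analytic and invertible at $\infty$. The constant factor $\diag(e^{\tau b},e^{-\tau b},e^{\tau b},e^{-\tau b})$ commutes with $\Lambda(z)$. Move the rays of $M(az+b)$ back to the origin by analytic continuation. The resulting function solves the primed RH problem up to a constant invertible left factor, which cancels in the kernel. So the primed kernel is $aK^{\tac}(ax+b,ay+b)$.

The right side of \eqref{eq:Delvaux} transforms in the same way. Indeed, $c_0'=c_0/a$, $\hat\tau'=\hat\tau/a^2$, $d'=d$ and $w_i'(x,t)=w_i(ax+b,t)/a$, so the primed functions \eqref{def:phi} are $a^{1/2}\phi_i^\pm(ax+b,t)$. Choosing $a=\vr_2^{-2/3}$, and $b$ such that $\vs_1'=(\vr_1')^3\vs_2'$, reduces \eqref{eq:Delvaux} to the case above.

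\begin{thebibliography}{DLMF}
\bibitem[AFV]{AFV} M. Adler, P. L. Ferrari and P. van Moerbeke, \emph{Nonintersecting random walks in the neighborhood of a symmetric tacnode}, Ann. Probab. 41 (2013), 2599--2647.
\bibitem[Ba]{Ba} E. L. Basor, \emph{A localization theorem for Toeplitz determinants}, Indiana Univ. Math. J. 28 (1979).
\bibitem[BE]{BE} E. L. Basor and T. Ehrhardt, \emph{Asymptotics of determinants of Bessel operators}, arXiv:math/0204304.
\bibitem[BEW]{BEW} E. L. Basor, T. Ehrhardt and H. Widom, \emph{On the determinant of a certain Wiener--Hopf + Hankel operator}, arXiv:math/0304002.
\bibitem[BW1]{BW1} E. L. Basor and H. Widom, \emph{Determinants of Airy operators and applications to random matrices}, J. Stat. Phys. 96 (1999); arXiv:math/9812043.
\bibitem[BW2]{BW2} E. L. Basor and H. Widom, \emph{Wiener--Hopf determinants with Fisher--Hartwig symbols}, arXiv:math/0205198.
\bibitem[BC]{BC} M. Bertola and M. Cafasso, \emph{The gap probabilities of the tacnode, Pearcey and Airy point processes, their mutual relationship and evaluation}, arXiv:1303.2894.
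\bibitem[BO]{BO} A. Borodin and A. Okounkov, \emph{A Fredholm determinant formula for Toeplitz determinants}, Integral Equations Operator Theory 37 (2000), 386--396.
\bibitem[BB]{BB} T. Bothner and R. Buckingham, \emph{Large deformations of the Tracy--Widom distribution I: non-oscillatory asymptotics}, Comm. Math. Phys. 359 (2018).
\bibitem[Bo]{Bo} A. B\"ottcher, \emph{On the determinant formulas by Borodin, Okounkov, Baik, Deift, and Rains}, arXiv:math/0101008.
\bibitem[CC]{CC} C. Charlier and T. Claeys, \emph{Large gap asymptotics for Airy kernel determinants with discontinuities}, Comm. Math. Phys. 375 (2020); arXiv:1812.01964.
\bibitem[De]{De} S. Delvaux, \emph{The tacnode kernel: equality of Riemann--Hilbert and Airy resolvent formulas}, Int. Math. Res. Not. (2018); arXiv:1211.4845 (numbering as in the arXiv version).
\bibitem[DKZ]{DKZ} S. Delvaux, A. B. J. Kuijlaars and L. Zhang, \emph{Critical behavior of non-intersecting Brownian motions at a tacnode}, Comm. Pure Appl. Math. 64 (2011); arXiv:1009.2457.
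\bibitem[DG]{DG} M. Duits and D. Geudens, \emph{A critical phenomenon in the two-matrix model in the quartic/quadratic case}, Duke Math. J. 162 (2013).
\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.
\bibitem[FV]{FV} P. L. Ferrari and B. Vet\H{o}, \emph{Non-colliding Brownian bridges and the asymmetric tacnode process}, Electron. J. Probab. 17 (2012).
\bibitem[GC]{GC} J. S. Geronimo and K. M. Case, \emph{Scattering theory and polynomials orthogonal on the unit circle}, J. Math. Phys. 20 (1979).
\bibitem[Gi]{Gi} M. Girotti, \emph{Asymptotics of the tacnode process: a transition between the gap probabilities from the tacnode to the Airy process}, arXiv:1401.5446.
\bibitem[Jo]{Jo} K. Johansson, \emph{Non-colliding Brownian motions and the extended tacnode process}, Comm. Math. Phys. 319 (2013).
\bibitem[Pe]{Pe} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.
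\bibitem[Si]{Si} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.
\bibitem[Xu]{Xu} T. Xu, \emph{Moment generating function of the tacnode process}, arXiv:2606.17771.
\bibitem[YZ]{YZ} L. Yao and L. Zhang, \emph{On the gap probability of the tacnode process}, arXiv:2307.05622.
\end{thebibliography}

\end{document}
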